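\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathrsfs,bm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\Conf}{\mathrm{Conf}}
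\newcommand{\Sym}{\mathrm{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\PCB}{\mathscr{P\!B}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\fin}{\hfill$\triangle$}

\begin{document}

\title[Irregular isomonodromy times and universal coverings]{Irregular isomonodromy times and cabled braids, via universal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Douçot and Rembado which identifies the full local wild mapping class groups of type $A$ with cabled braid groups.
The cabled braid group acts by an explicit formula on a product of universal coverings of configuration spaces, and the quotient is the space of admissible deformations of the irregular class.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A meromorphic connection with an irregular singularity can be deformed isomonodromically without moving the curve or the poles, by varying the exponential factors of its formal solutions.
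These irregular `times' were used by Jimbo--Miwa--Ueno~\cite{JMU} when the leading coefficient has simple spectrum.
Boalch~\cite{B14} defined the admissible deformations of arbitrary untwisted irregular types, and proved that wild character varieties form local systems of Poisson varieties over them.
So these varieties carry actions of the fundamental groups of the spaces of times, which are called local wild mapping class groups (WMCGs).

In type $A$ one expects nested braids: the eigenvalues of the leading coefficient move around each other, those of the next coefficient do so within each eigenspace, and so on.
This multilevel braiding conjecture (cf.~\cite{R,B14}) was proved by Douçot--Rembado--Tamiozzo~\cite{DRT} for ordered exponential factors, and by Douçot--Rembado~\cite[Thm.~4.2]{DR} for unordered ones, i.e., for irregular classes.
The aim of this paper is to give a simpler proof of the latter theorem.

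\vspace{5pt}

The proof in~\cite{DR} has three stages.
An induction along Levi subsystems produces a subquotient of the Weyl group which acts freely on the deformations of the irregular type.
Further inductions, on wreath products and their quotients, identify it with the automorphism group of a tree.
Finally the quotient space is shown to be a locally trivial bundle over a semiordered configuration space, and its fundamental group is extracted from the homotopy exact sequence, the asphericity of the base, and a section.

Here the first two stages are replaced by one elementary lemma, and the third by one observation: \emph{the formula by which tree automorphisms act on the deformation space also makes cabled braids act on its universal covering}.
This yields the fundamental group, its multiplication and the extension at once.
We need no fibration, section or higher homotopy group, and no result of~\cite{DR,DRT} is assumed.

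\vspace{5pt}

The ingredients have earlier sources.
Fission trees go back to~\cite[App.~C]{B08}.
Writing the coefficients of an irregular type on the nodes of its tree is due to~\cite{DRT} and to Boalch--Douçot--Rembado~\cite{BDR}, who call this a realisation and express the full WMCG as a group extension, even in the twisted case.
Our Lem.~\ref{lem:coordinates} is the untwisted instance of their description, with a direct proof.
The lifting argument adapts the folklore computation of the orbifold fundamental group of a symmetric power as a wreath product; as far as we know it has not been applied to WMCGs.
Iterated semidirect products of braid groups also occur as braided automorphism groups of trees~\cite{SZ}, and in the work of Curry--Gelnett--Zaremsky~\cite{CGZ} on nested circles in the plane, which again uses fibre bundles.

\subsection*{Layout of the paper and main results}

In \S~\ref{sec:wmcg} we recall the deformation spaces $\bm B_Q$ and $\bm B_{\ol Q}$ of an irregular type $Q$ and of its class $\ol Q$, and their fundamental groups $\Gamma_Q$ and $\Gamma_{\ol Q}$.

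In \S~\ref{sec:type_A} we prove the main theorem; the whole argument consists of Lem.~\ref{lem:coordinates} and the induction in \S~\ref{sec:lifting}.

\begin{theorem*}[Cf.~Thm.~\ref{thm:main}]
Let $Q$ be any untwisted irregular type for $\mathfrak{gl}_n(\C)$ or $\mathfrak{sl}_n(\C)$, with ranked fission tree $T$.
Then $\Gamma_{\ol Q}$ is isomorphic to the cabled braid group $\CB(T)$, which is an extension of $\Aut(T)$ by the pure cabled braid group $\PCB(T) \simeq \Gamma_Q$.
\end{theorem*}

In~\cite{DR} the group $\CB(T)$ is regarded both as an abstract semidirect product and as a subgroup of a braid group.
In \S~\ref{sec:cabling} we check that the two agree, in a way which also shows where the strands come from.

\begin{proposition*}[Cf.~Prop.~\ref{prop:cabling}]
Cabling embeds $\CB(T)$ into the braid group on the leaves of $T$.
It sends a loop of irregular classes to the braid traced by their distinct eigenvalues at a point close to the pole.
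\end{proposition*}

Finally, although the main theorem no longer depends on it, in \S~\ref{sec:weyl} we recover the Galois covering of~\cite[Thm.~2.1]{DR} for any reductive Lie algebra.

Our conventions on braids, and the two standard facts \ref{it:lift} and \ref{it:product} on coverings that we use, are stated in \S~\ref{sec:notions}.

\section{Irregular classes and local WMCGs}
\label{sec:wmcg}

Let $\mathfrak g$ be a complex reductive Lie algebra, with Cartan subalgebra $\mathfrak t$, root system $\Phi$ and Weyl group $W$.
Fix a point of a Riemann surface, a local coordinate $z$ vanishing there, and an integer $p \geq 1$.
An (untwisted) \emph{irregular type} is an expression
\begin{equation*}
	Q = \sum_{l = 1}^p A_l z^{-l} \, , \qquad A_l \in \mathfrak t \, ,
\end{equation*}
which we view as a point of $\mathfrak t^p$.
Its \emph{irregular class} $\ol Q$ is its orbit under the diagonal action of $W$.
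For $\alpha \in \Phi$ let $d_\alpha = \ord(\alpha \circ Q) \in \{0,\dotsc,p\}$ be the pole order, the zero function having order $0$.

\begin{definition}[Cf.~{\cite[Def.~1.1]{DR}}]
The space of admissible deformations of $Q$ is
\begin{equation*}
	\bm B_Q \coloneqq \bigl\{ Q' \in \mathfrak t^p \bigm| \ord(\alpha \circ Q') = d_\alpha \text{ for all } \alpha \in \Phi \bigr\} \, .
\end{equation*}
That of $\ol Q$ is the topological quotient $\bm B_{\ol Q}$ of $\bm B_Q$ which identifies irregular types having the same class.
The \emph{pure} and the \emph{full local WMCG} are respectively $\Gamma_Q \coloneqq \pi_1(\bm B_Q,Q)$ and $\Gamma_{\ol Q} \coloneqq \pi_1(\bm B_{\ol Q},\ol Q)$.
\end{definition}

\begin{remark}
\label{rmk:trace}
An irregular type for $\mathfrak{sl}_n(\C)$ is also one for $\mathfrak{gl}_n(\C)$.
The homotopy $Q' \mapsto Q' - \frac sn \tr(Q') \, \mathrm{Id}$, for $s \in [0,1]$, commutes with $W$ and leaves each $\alpha \circ Q'$ unchanged.
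So the two spaces for $\mathfrak{gl}_n(\C)$ deformation-retract onto those for $\mathfrak{sl}_n(\C)$, and the WMCGs are the same. \fin
\end{remark}

\section{Type A}
\label{sec:type_A}

By Rmk.~\ref{rmk:trace} we may take $\mathfrak g = \mathfrak{gl}_n(\C)$.
Write $Q = \diag(q_1,\dotsc,q_n)$ and $d_{ij} = \ord(q_i - q_j)$.
An element $w \in W = \Sym_n$ moves the $i$-th diagonal entry to position $w(i)$.

\subsection{Coordinates on the ranked fission tree}

A \emph{ranked fission tree} $T$ of height $p \geq 0$ consists of finite sets of nodes $J_1,\dotsc,J_{p+1}$, surjective parent maps $J_l \to J_{l+1}$, and a positive integer $\bm r(v)$ for each node $v$, its rank.
The level $J_{p+1}$ has one element, the root, and the elements of $J_1$ are the leaves.
The rank of a node which is not a leaf is the sum of the ranks of its children.
Nodes with the same parent are \emph{siblings}.
Isomorphisms preserve levels, parents and ranks, so our $T$ and $\Aut(T)$ are the $(T,\bm r)$ and $\Aut(T,\bm r)$ of~\cite{DR}.

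In the tree of $Q$, the level $J_l$ is the set of classes of the equivalence relation $d_{ij} < l$ on $\{1,\dotsc,n\}$; these correspond to the joint eigenspaces of $A_l,\dotsc,A_p$.
The class $[i]_l \in J_l$ of $i$ has parent $[i]_{l+1}$, and its rank is its cardinality.

For any ranked fission tree set
\begin{equation*}
	X(T) \coloneqq \bigl\{ x \colon J_1 \sqcup \dotsb \sqcup J_p \to \C \bigm| x(v) \neq x(v') \text{ for distinct siblings } v,v' \bigr\} \, ,
\end{equation*}
and let $f \in \Aut(T)$ act on it by $f x \coloneqq x \circ f^{-1}$.

\begin{lemma}
\label{lem:coordinates}
This action is free.
If $T$ is the tree of $Q$, then
\begin{equation*}
	x \longmapsto Q_x \coloneqq \sum_{l = 1}^p \diag \bigl( x([1]_l),\dotsc,x([n]_l) \bigr) z^{-l}
\end{equation*}
induces homeomorphisms $X(T) \simeq \bm B_Q$ and $X(T)/\Aut(T) \simeq \bm B_{\ol Q}$.
\end{lemma}

\begin{proof}
Suppose $fx = x$.
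If $f$ fixes a node then it fixes its children, because $x$ is injective on them.
Descending from the root gives $f = 1$.

An irregular type $\sum_l \diag(a_{1,l},\dotsc,a_{n,l}) z^{-l}$ lies in $\bm B_Q$ if and only if
\begin{equation*}
	a_{i,l} = a_{j,l} \quad \text{when } l > d_{ij} \, , \qquad \text{and} \qquad a_{i,l} \neq a_{j,l} \quad \text{when } l = d_{ij} \, .
\end{equation*}
But $l > d_{ij}$ says that $[i]_l = [j]_l$, and $l = d_{ij}$ says that these nodes are distinct siblings.
So the linear injection $x \mapsto Q_x$ maps $X(T)$ onto $\bm B_Q$.

Say that $w \in \Sym_n$ \emph{induces} $f \in \Aut(T)$ if $f([i]_l) = [w(i)]_l$ for all $i$ and $l$; in this case $w Q_x = Q_{fx}$.
Every $f$ is so induced: as it preserves ranks, we can let $w$ map each leaf $u \subseteq \{1,\dotsc,n\}$ onto $f(u)$ by the increasing bijection.
Conversely, if $w Q_x = Q_y$ with $x,y \in X(T)$, then $d_{w(i)w(j)} = d_{ij}$ for all $i,j$; so $w$ induces some $f$, and $y = fx$.
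Hence $Q_x$ and $Q_y$ have the same class exactly when $x$ and $y$ lie in the same $\Aut(T)$-orbit.
\end{proof}

\subsection{Cabled braid groups}
\label{sec:groups}

Let $T$ have height $p \geq 1$, and let $T_1,\dotsc,T_k$ be the ranked subtrees rooted at the children of its root.
Identify each of them with a fixed representative of its isomorphism class, so that $T_i = T_j$ whenever $T_i \simeq T_j$.
Writing $\varphi$ for the resulting partition of $\{1,\dotsc,k\}$, and $\ol\beta$ for the permutation underlying a braid $\beta$, put
\begin{equation*}
	\Sym_\varphi \coloneqq \bigl\{ \sigma \in \Sym_k \bigm| T_{\sigma(j)} = T_j \text{ for all } j \bigr\} \, , \qquad \Br_\varphi \coloneqq \bigl\{ \beta \in \Br_k \bigm| \ol\beta \in \Sym_\varphi \bigr\} \, .
\end{equation*}

\begin{definition}[Cf.~{\cite[Def.~4.4]{DR}}]
The \emph{cabled braid group} $\CB(T)$ and its \emph{pure} subgroup $\PCB(T)$ are trivial in height $0$, and otherwise
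\begin{equation*}
	\CB(T) \coloneqq \Br_\varphi \ltimes \prod_{j = 1}^k \CB(T_j) \, , \qquad \PCB(T) \coloneqq \PBr_k \times \prod_{j = 1}^k \PCB(T_j) \, .
\end{equation*}
Here braids act by permuting the factors, i.e.,
\begin{equation}
	\label{eq:law}
	(\beta';b'_1,\dotsc,b'_k) \, (\beta;b_1,\dotsc,b_k) = \bigl( \beta'\beta; \, b'_{\ol\beta(1)} b_1,\dotsc,b'_{\ol\beta(k)} b_k \bigr) \, .
\end{equation}
\end{definition}

\subsection{Lifting to the universal covering}
\label{sec:lifting}

A point of $X(T)$ consists of its values $\lambda = (\lambda_1,\dotsc,\lambda_k)$ at the children of the root, together with points $x_j \in X(T_j)$.
Thus
\begin{equation}
	\label{eq:product}
	X(T) = \Conf_k \times \prod_{j = 1}^k X(T_j) \, ,
\end{equation}
and in particular $X(T)$ is a connected manifold.
Likewise an automorphism of $T$ consists of a permutation $\sigma \in \Sym_\varphi$, together with isomorphisms $f_j \colon T_j \to T_{\sigma(j)} = T_j$.
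It acts by
\begin{equation}
	\label{eq:action}
	(\sigma;f_1,\dotsc,f_k) \cdot (\lambda;x_1,\dotsc,x_k) = (\sigma\lambda;y_1,\dotsc,y_k) \, , \qquad y_{\sigma(j)} = f_j x_j \, .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $T$ be the ranked fission tree of $Q$.
There is a group isomorphism $\Gamma_{\ol Q} \simeq \CB(T)$, restricting to $\Gamma_Q \simeq \PCB(T)$, and an exact sequence
\begin{equation*}
	1 \longrightarrow \PCB(T) \longrightarrow \CB(T) \longrightarrow \Aut(T) \longrightarrow 1 \, .
\end{equation*}
\end{theorem}

\begin{proof}
Let $L(T) \coloneqq \Lift \bigl( X(T),\Aut(T) \bigr)$ be the group of all lifts of elements of $\Aut(T)$ to the universal covering $\wt X(T)$ of $X(T)$.
By Lem.~\ref{lem:coordinates} and~\ref{it:lift} it suffices to find, for every ranked fission tree, an isomorphism $\CB(T) \simeq L(T)$ which takes $\PCB(T)$ onto the deck group of $\wt X(T) \to X(T)$.

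We use induction on the height.
In height $0$ the space is a point and all groups are trivial.
Otherwise~\eqref{eq:product} and~\ref{it:product} give
\begin{equation*}
	\wt X(T) = \wt{\Conf}_k \times \prod_{j = 1}^k \wt X(T_j) \, .
\end{equation*}
A braid $\beta$ is a lift of $\ol\beta$ to $\wt{\Conf}_k$, and by induction an element $b_j \in \CB(T_j)$ is a lift to $\wt X(T_j)$ of some $\ol b_j \in \Aut(T_j)$.
So we may copy~\eqref{eq:action}, and let $\CB(T)$ act on $\wt X(T)$ by
\begin{equation}
	\label{eq:lifted_action}
	(\beta;b_1,\dotsc,b_k) \cdot (\mu;\xi_1,\dotsc,\xi_k) \coloneqq (\beta\mu;\eta_1,\dotsc,\eta_k) \, , \qquad \eta_{\ol\beta(j)} = b_j \xi_j \, .
\end{equation}
Composing two such maps gives exactly the rule~\eqref{eq:law}, and by~\eqref{eq:action} the map~\eqref{eq:lifted_action} lifts the automorphism $(\ol\beta;\ol b_1,\dotsc,\ol b_k)$.
We have thus defined a group morphism $\rho \colon \CB(T) \to L(T)$.

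Now $\beta \mapsto \ol\beta$ maps $\Br_\varphi$ onto $\Sym_\varphi$ with kernel $\PBr_k$, and $b_j \mapsto \ol b_j$ maps $\CB(T_j)$ onto $\Aut(T_j)$ with kernel $\PCB(T_j)$.
Hence the composite $\CB(T) \to L(T) \to \Aut(T)$ is onto, with kernel $\PCB(T)$.
This kernel is the product of the deck groups of the factors, and it acts factorwise.
So by~\ref{it:product} it is mapped isomorphically onto the deck group of $\wt X(T) \to X(T)$, which is the kernel of $L(T) \to \Aut(T)$.
Therefore $\rho$ is an isomorphism.
\end{proof}

\section{Cabling by evaluation}
\label{sec:cabling}

Keep the notation of \S~\ref{sec:groups}, and let $m$ and $m_j$ be the numbers of leaves of $T$ and $T_j$.
For $\beta \in \Br_\varphi$ let $\beta \langle m_1,\dotsc,m_k \rangle \in \Br_m$ be obtained by replacing the $j$-th strand with $m_j$ parallel strands, and write $\oplus$ for the juxtaposition of braids.
The \emph{cabling} map $c \colon \CB(T) \to \Br_m$ is trivial in height $0$, and is otherwise given by the composition of the braid group operad:
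\begin{equation*}
	c(\beta;b_1,\dotsc,b_k) \coloneqq \beta \langle m_1,\dotsc,m_k \rangle \cdot \bigl( c(b_1) \oplus \dotsb \oplus c(b_k) \bigr) \, .
\end{equation*}
These two factors are the tubular and interior parts of a reducible braid, cf.~\cite{GW} and~\cite[\S~6]{CKM}.

Choose base points recursively by $\xi^0 \coloneqq (\mu^0;\xi^0_1,\dotsc,\xi^0_k) \in \wt X(T)$, where $\mu^0 \in \wt{\Conf}_k$ is the base point above $(1,\dotsc,k)$.
Note that $\xi^0_i = \xi^0_j$ if $T_i = T_j$.
Let $x^0 \in X(T)$ be the image of $\xi^0$.
By Thm.~\ref{thm:main} and its proof, the elements of $\CB(T)$ are then homotopy classes of loops in $\bm B_{\ol Q}$, based at the class of $Q_{x^0}$.

\begin{proposition}
\label{prop:cabling}
The map $c$ is an injective group morphism.
It sends a loop of irregular classes to the braid traced by their $m$ distinct eigenvalues at $z = \varepsilon$, for all small enough $\varepsilon > 0$.
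\end{proposition}

\begin{proof}
List the diagonal entries of $\varepsilon^p Q_x(\varepsilon)$, one for each leaf, as a vector $\ev_\varepsilon(x) \in \C^m$.
Acting on $x$ by an automorphism only permutes this list.
Starting from $\ev_\varepsilon = 0$ in height $0$, one has the recursion
\begin{equation}
	\label{eq:evaluation}
	\ev_\varepsilon(\lambda;x_1,\dotsc,x_k) = \bigl( \lambda_j + \varepsilon \ev_\varepsilon(x_j) \bigr)_j \in \prod_{j = 1}^k \C^{m_j} \, ,
\end{equation}
where $\lambda_j$ is added to each entry of the $j$-th block.
By induction, on any compact subset of $X(T)$ the $m$ entries are distinct for all small $\varepsilon$, and at $x^0$ they are real and increasing.
Paths and homotopies have compact images, and the real configurations form a contractible subset of $\Conf_m/\Sym_m$, which serves as a base point.
So we get a group morphism $\ev \colon \CB(T) \to \Br_m$.
Shrinking $\varepsilon$ further, or dropping the positive factor $\varepsilon^p$, only changes a braid by a homotopy.

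The element $(\beta;1,\dotsc,1)$ moves only the first entry of $\xi^0$, so it is represented by a path along which $\lambda$ traces $\beta$ and the $x_j$ stay at their base points.
By~\eqref{eq:evaluation} this translates $k$ short horizontal rows of points along the strands of $\beta$, which gives $\beta \langle m_1,\dotsc,m_k \rangle$.
The element $(1;b_1,\dotsc,b_k)$ is represented by a path with $\lambda$ constant, along which the $j$-th block traces $\ev(b_j)$ in a small disc around $j$.
The product of these two elements is $(\beta;b_1,\dotsc,b_k)$, whence $\ev = c$ by induction.

Finally suppose $c(\beta;b_1,\dotsc,b_k) = 1$.
Keeping only the strands which end in the $j$-th block shows that $c(b_j) = 1$, so $b_j = 1$ by induction.
Then keeping only the first strand of each block shows that $\beta = 1$.
\end{proof}

Thus Thm.~\ref{thm:main} holds equally with $\CB(T)$ and $\PCB(T)$ read as groups of cabled braids inside $\Br_m$.

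\begin{example}
Take $Q = \diag(1,1,2,2) z^{-2} + \diag(1,2,1,2) z^{-1}$.
Its tree is binary of height $2$, with four leaves of rank $1$, so $\Gamma_{\ol Q} \simeq \mathbb Z \ltimes \mathbb Z^2$, where the generator of $\mathbb Z$ swaps the two factors.
In terms of the Artin generators $s_1,s_2,s_3$ of $\Br_4$, its image under $c$ is generated by $s_2s_1s_3s_2$, $s_1$ and $s_3$. \fin
\end{example}

\section{The Weyl group quotient in general}
\label{sec:weyl}

Let $\mathfrak g$ be reductive again.
For $l \in \{1,\dotsc,p\}$ set
\begin{equation*}
	\Phi_l \coloneqq \{ \alpha \in \Phi \mid d_\alpha < l \} \, , \qquad U_l \coloneqq \bigcap_{\alpha \in \Phi_l} \Ker(\alpha) \subseteq \mathfrak t \, .
\end{equation*}
Let $N \subseteq W$ be the subgroup preserving every $U_l$, and $W(\Phi_1)$ the subgroup generated by the reflections in the roots of $\Phi_1$.
We use Steinberg's theorem~\cite[Thm.~1.5]{S}: in a finite reflection group, the pointwise stabiliser of a set of vectors is generated by the reflections that it contains.
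(Cf.~\cite{DRY} for such Galois coverings in the twisted case.)

\begin{proposition}
\label{prop:weyl}
The subgroup $W(\Phi_1)$ is normal in $N$, and $\bm B_Q \to \bm B_{\ol Q}$ is a Galois covering with group $N/W(\Phi_1)$.
Hence $\Gamma_{\ol Q}$ is an extension of this group by $\Gamma_Q$.
\end{proposition}

\begin{proof}
A root lies in $\Phi_l$ if and only if it kills $A_l,\dotsc,A_p$.
These vectors lie in $U_l$, so $\Phi_l$ is exactly the set of roots vanishing on $U_l$.
Thus $w \in N$ if and only if $w$ preserves every $\Phi_l$, i.e., $d_{w\alpha} = d_\alpha$ for all $\alpha$.
For any $Q' \in \bm B_Q$ the function $(w\alpha) \circ (wQ') = \alpha \circ Q'$ has order $d_\alpha$, so this condition is also equivalent to $wQ' \in \bm B_Q$.
Hence $\bm B_{\ol Q} = \bm B_Q/N$.

By Steinberg's theorem the stabiliser of $Q'$ is generated by the reflections in the roots with $\alpha \circ Q' = 0$.
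It therefore equals $W(\Phi_1)$ for every $Q' \in \bm B_Q$, so this subgroup is normal in $N$ and the quotient acts freely.
Lastly, $\bm B_Q$ is the complement of finitely many complex hyperplanes in $\prod_l U_l$, hence a connected manifold, and~\ref{it:lift} applies.
\end{proof}

\begin{remark}
In type $A$ the group $N$ consists of the permutations which induce an automorphism of $T$.
Those inducing the identity form the group $\prod_{u \in J_1} \Sym_{\bm r(u)} = W(\Phi_1)$, and the increasing bijections in the proof of Lem.~\ref{lem:coordinates} split the morphism $N \to \Aut(T)$.
So $N \simeq \Aut(T) \ltimes W(\Phi_1)$, as in~\cite[Thm.~4.1 and Prop.~4.3]{DR}. \fin
\end{remark}

\section*{Outlook}

The proof of Thm.~\ref{thm:main} uses little about configuration spaces: what matters is that a finite group acts freely on a product, mapping factors to factors.
Twisted deformation spaces also have product decompositions~\cite{BDR,DRY}, so the same lifting may make their full WMCGs explicit.
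We have not carried this out.

\appendix

\section{Basic notions on coverings and braids}
\label{sec:notions}

\subsection*{Coverings}

Groups act on the left, and paths are concatenated from left to right.
Let $X$ be a connected manifold with universal covering $\wt X \to X$, and $F$ a finite group acting freely on $X$ by homeomorphisms.
A \emph{lift} of $f \in F$ is a homeomorphism $g$ of $\wt X$ lying over $f$, in which case we write $\ol g = f$.
The lifts of all elements of $F$ form a group $\Lift(X,F)$, and the lifts of the identity form the deck group $\Deck(X)$.
The following is standard, cf.~\cite[\S~1.3]{H}.

\begin{enumerate}
	\renewcommand{\theenumi}{(C\arabic{enumi})}
	\renewcommand{\labelenumi}{\theenumi}
	\item \label{it:lift}
	The map $X \to X/F$ is a Galois covering with group $F$, and $\Lift(X,F)$ is the deck group of the universal covering $\wt X \to X/F$.
	There is an exact sequence
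	\begin{equation*}
		1 \longrightarrow \Deck(X) \longrightarrow \Lift(X,F) \longrightarrow F \longrightarrow 1 \, ,
	\end{equation*}
	and a base point $\xi \in \wt X$ identifies its first two groups with $\pi_1(X)$ and $\pi_1(X/F)$, by sending $g$ to the projection of any path from $\xi$ to $g\xi$.

	\item \label{it:product}
	The universal covering of a finite product of connected manifolds is the product of their universal coverings.
	Its deck group is the product of their deck groups, acting factorwise.
\end{enumerate}

\subsection*{Braids}

Let $\Conf_k \subseteq \C^k$ be the space of $k$-tuples of distinct points.
The symmetric group $\Sym_k$ acts freely on it, by $(\sigma\lambda)_{\sigma(j)} = \lambda_j$.
The braid group is $\Br_k = \pi_1(\Conf_k/\Sym_k)$, and the pure braid group is $\PBr_k = \pi_1(\Conf_k)$.
We fix a point $\mu^0 \in \wt{\Conf}_k$ above $(1,\dotsc,k)$, and use~\ref{it:lift} to identify
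\begin{equation*}
	\Br_k = \Lift(\Conf_k,\Sym_k) \, , \qquad \PBr_k = \Deck(\Conf_k) \, .
\end{equation*}
Then $\beta \mapsto \ol\beta$ is the usual morphism onto $\Sym_k$.

\begin{thebibliography}{JMU81}

\bibitem[Boa08]{B08}
P.~Boalch, \emph{Irregular connections and Kac--Moody root systems}, arXiv:0806.1050.

\bibitem[Boa14]{B14}
P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. (2) \textbf{179} (2014), 301--365.

\bibitem[BDR25]{BDR}
P.~Boalch, J.~Douçot and G.~Rembado, \emph{Twisted local wild mapping class groups: configuration spaces, fission trees and complex braids}, Publ. Res. Inst. Math. Sci. \textbf{61} (2025), 391--445.

\bibitem[CKM19]{CKM}
L.~Chen, K.~Kordek and D.~Margalit, \emph{Homomorphisms between braid groups}, arXiv:1910.00712.

\bibitem[CGZ24]{CGZ}
J.~M.~Curry, R.~C.~Gelnett and M.~C.~B.~Zaremsky, \emph{Configuration spaces of circles in the plane}, arXiv:2411.04800.

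\bibitem[DR22]{DR}
J.~Douçot and G.~Rembado, \emph{Topology of irregular isomonodromy times on a fixed pointed curve}, arXiv:2208.02575.

\bibitem[DRT26]{DRT}
J.~Douçot, G.~Rembado and M.~Tamiozzo, \emph{Local wild mapping class groups and cabled braids}, Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3778.

\bibitem[DRY25]{DRY}
J.~Douçot, G.~Rembado and D.~Yamakawa, \emph{Twisted local $G$-wild mapping class groups}, arXiv:2504.01701.

\bibitem[GW04]{GW}
J.~González-Meneses and B.~Wiest, \emph{On the structure of the centralizer of a braid}, Ann. Sci. École Norm. Sup. (4) \textbf{37} (2004), 729--757.

\bibitem[Hat02]{H}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[JMU81]{JMU}
M.~Jimbo, T.~Miwa and K.~Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I. General theory and $\tau$-function}, Phys. D \textbf{2} (1981), 306--352.

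\bibitem[Ram12]{R}
J.-P.~Ramis, \emph{Iso-irregular deformations of linear O.D.E. and dynamics of Painlevé equations}, 2012, as cited in~\cite{DR}.

\bibitem[SZ21]{SZ}
R.~Skipper and M.~C.~B.~Zaremsky, \emph{Braiding groups of automorphisms and almost-automorphisms of trees}, arXiv:2109.13389.

\bibitem[Ste64]{S}
R.~Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

\end{thebibliography}

\end{document}
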